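\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\allowdisplaybreaks

\begin{document}

\title[Ternary genera without quaternion orders]{Ternary quadratic genera and generalized Hurwitz class numbers without quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wang and Zhou recently classified the positive definite ternary genera that are extremal for Lehman's conditions, and computed their weighted representation numbers and class numbers. We give a short proof of these three theorems in full generality. One series, which counts square roots, gives all the local densities at all primes, including $2$. Counting the representations of a single prime shows that each genus exists and determines its mass. The class number is found by counting rotations. Neither quaternion orders nor a mass formula is used.
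\end{abstract}

\keywords{ternary quadratic forms, Hurwitz class numbers, Siegel's formula, class numbers}
\subjclass[2020]{11E20, 11E25, 11E41}
\maketitle

\section{Introduction}

Gauss expressed the number of representations of an integer as a sum of three squares by a class number of binary forms. For other positive definite ternary forms, Siegel's formula gives a relation of the same kind on average over a genus. To make it explicit for a family of genera, one must list the genera and find their masses and local densities.

Lehman~\cite{Leh92} determined which pairs of level $N_f$ and discriminant $d_f$ can belong to a primitive positive definite ternary form $f$. The extremal cases of his conditions are
\[
 N_f=4N,\qquad d_f=16N^2/\delta,\qquad \delta\parallel16N,
\]
with $N$ not a square. Here $a\parallel b$ means that $a>0$, $a\mid b$ and $\gcd(a,b/a)=1$. These cases are the subject of a recent paper of Luo, Wang and Zhou~\cite{LWZ}. Our purpose is to give a simpler proof of its main results, \cite[Theorems~1.1--1.3]{LWZ}, which we restate under the same numbers.

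Let $e(N)$ be the number of primes dividing $N$. For a factorization $N=N_1N_2$ into coprime positive integers, put
\[
 k_p=v_p(N),\qquad
 \eps_p=\begin{cases}-1,&p\mid N_1,\\ 1,&p\nmid N_1.\end{cases}
\]
We call $N_1$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \prod_{p\mid N}\eps_p^{k_p}=-1,
\end{equation}
or equivalently if $N_1=s^2N_0$ with $\mu(N_0)=-1$. The conductor of a genus is recalled in Definition~\ref{def:cond}.

\begin{theorem}\label{thm:genera}
Suppose that $N$ is not a square and that $\delta\parallel16N$. The primitive positive definite ternary forms of level $4N$ and discriminant $16N^2/\delta$ make up $2^{e(N)-1}$ genera $G_{4N,\,16N^2/\delta,\,N_1}$, one for each admissible conductor $N_1$. If $2\parallel N$ and $\delta'\parallel N/2$, then those of level $2N$ and discriminant $N^2/\delta'$ make up $2^{e(N)-1}$ genera $G_{2N,\,N^2/\delta',\,N_1}$, indexed in the same way.
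\end{theorem}

Weighted representation numbers were related to modified Hurwitz class numbers by Gross~\cite{Gro87} for maximal quaternion orders of prime discriminant. Squarefree levels were treated in \cite{BSZ19,LSZ22,LZ24}, and levels with only odd exponents in $N_1$ in~\cite{LZ26}. See~\cite{KKV} for related formulas for stable lattices. The general case involves the numbers $H^{(N_1,N_2;\,\delta)}(n)$ of~\cite{LWZ}, recalled in Definitions~\ref{def:H} and~\ref{def:Hdelta}. We write $R_f(n)$ for the number of representations of $n$ by $f$, and $\Aut(f)$ for the full integral orthogonal group. Sums over a genus $G$ run over its $|G|$ classes.

\begin{theorem}\label{thm:rep}
For the genera of Theorem~\ref{thm:genera} and all integers $n\geq0$,
\begin{align*}
 \sum_{f\in G_{4N,\,16N^2/\delta,\,N_1}}\frac{R_f(n)}{|\Aut(f)|}
 &=2^{-e(N)-1}H^{(N_1,N_2;\,\delta)}(n),\\
 \sum_{f\in G_{2N,\,N^2/\delta',\,N_1}}\frac{R_f(n)}{|\Aut(f)|}
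 &=2^{-e(N)-1}H^{(N_1,N_2;\,\delta')}(4n).
\end{align*}
\end{theorem}

Let $\chi_p(D)$ be the Kronecker symbol at $p$ of the discriminant of $\Q(\sqrt{-D})$. For $t\parallel N$, put $(\delta_t,n_t)=(t,4)$ if $t$ is odd and $(\delta_t,n_t)=(16t,1)$ if $t$ is even. Put also
\[
 \Phi(t)=\prod_{p\mid t}\frac{1-\chi_p(4t)/p}{B_p\,C_p(t)},\qquad
 B_p=\begin{cases}(p+\eps_p)p^{k_p/2-1},&k_p\text{ even},\\
 p^{(k_p-1)/2},&k_p\text{ odd},\end{cases}
\]
where $C_p(t)=2$ if $p=2$, $4\mid t$ and $\chi_2(4t)=-1$, and $C_p(t)=1$ otherwise.

\begin{theorem}\label{thm:class}
Every genus $G$ of conductor $N_1$ in Theorem~\ref{thm:genera} satisfies
\begin{align*}
 2^{e(N)+1}|G|
 &=\sum_{\substack{t\parallel N\\t\leq3}}\ \sum_{\substack{t\mid r\\r^2\leq4t}}
 H^{(N_1,N_2)}(4t-r^2)
 +\sum_{\substack{t\parallel N\\t\geq4}}H^{(N_1,N_2;\,\delta_t)}(n_t)\\
 &=\sum_{t\parallel N}\ \sum_{\substack{t\mid r,\ r^2\leq4t\\(t,r)\neq(4,\pm4)}}
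 H^{(N_1,N_2)}(4t-r^2)\,\Phi(t).
\end{align*}
\end{theorem}

The proof in~\cite{LWZ} starts from Lehman's count of genera and passes to quaternion orders by the correspondence of~\cite{LWZa}. It then uses their normalizers, in four local models, and their mass formula. The local densities come from three lemmas there and four propositions of~\cite{LZ26}, and the prime $2$ needs six further cases. We keep Siegel's formula and replace the rest by three steps.
\begin{enumerate}
\item At every prime, the forms split into a square and a multiple of an unramified norm form. Integrating out the norm form turns every density into the single series~\eqref{eq:S}.
\item For a suitable prime $q$, each binary form of discriminant $-q$ extends in exactly two ways to a ternary form of discriminant $N$. This proves that the genera exist, and it fixes the one unknown constant in Siegel's formula.
\item Sorting rotations by their order writes $|\Aut(f)|$ as a sum of representation numbers. Dividing by $|\Aut(f)|$ and summing over the genus gives the class number.
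\end{enumerate}
Besides Siegel's formula, we use Dirichlet's class number formula, his theorem on primes in progressions, quadratic and Hilbert reciprocity, and standard facts on binary forms. No result of \cite{Leh92,LZ24,LZ26,LWZa,LWZ} enters the proofs.

The ingredients have classical sources. Series that count square roots of a discriminant appear in Zagier~\cite{Zag77}, and Berkovich and Jagy~\cite{BJ12} computed particular ternary densities by such counts. The passage between binary and ternary forms in step~(2) is due to Gauss~\cite{Gau}. Dirichlet~\cite{Dir50} used an auxiliary prime to construct ternary forms, and Smith~\cite{Smi67} used Gauss's method to find masses. Counting elements of finite order is the usual route to type numbers and class numbers \cite{Piz73,Asa77}, and Chan and Oh~\cite{CO14} studied class numbers through the isometries of ternary lattices. The identity in step~(3) is implicit in the normalizer count of \cite{LZ26,LWZ}; here it is proved directly.

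Section~\ref{sec:genus} gives the local shapes of the forms. Section~\ref{sec:binary} carries out the counts in steps~(2) and~(3). Section~\ref{sec:H} writes the generalized class numbers as Euler products. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} gives an example.

\section{Local shapes and genus conductor}\label{sec:genus}

\subsection{Basics}
We regard an integral ternary form $f$ as a function on a lattice $\Lambda$, with bilinear form $\langle v,v'\rangle=f(v+v')-f(v)-f(v')$, Gram matrix $M_f$ and dual lattice $\Lambda^\#$. The adjoint form is $f^*(\xi)=\xi^{T}\adj(M_f)\xi$, and $m_f$ is the greatest common divisor of its coefficients. The discriminant and the level are
\[
 d_f=\tfrac12\det M_f,\qquad N_f=4d_f/m_f.
\]
The level is an integer because $m_f$ divides $2\adj(M_f)$.

When a prime $p$ is fixed, we write $k=k_p$, and we read divisibility and congruences in $\Z_p$. Thus $2$ and $4$ are units if $p$ is odd. The sign $\doteq$ means equality up to a unit, and $\sim_p$ means equivalence over $\Z_p$.

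The letter $g$ always denotes a binary form $g(y,z)$ over $\Z_p$ whose discriminant $\Delta$ is a unit. Its \emph{sign} is the Kronecker symbol $\eps=\leg{\Delta}{p}$. For every $p$, such a form is equivalent to the norm form of a ring $\mathcal R$. This ring is $\Z_p\times\Z_p$ if $\eps=1$, and the ring of integers of the unramified quadratic extension of $\Q_p$ if $\eps=-1$. The norm maps $\mathcal R^\times$ onto $\Z_p^\times$, so $g$ is equivalent to each of its unit multiples.

\begin{lemma}\label{lem:shape}
Let $f$ be primitive. In each line below, the condition on the left holds if and only if the one on the right holds for some unit $u$ and some $g$:
\[
\begin{array}{lll}
 \textup{(I)}&N_f\doteq4p^k,\ d_f\doteq16p^{2k};\quad&f\sim_p ux^2+4p^kg,\\
 \textup{(II)}&N_f\doteq4p^k,\ d_f\doteq p^k;&f\sim_p up^kx^2+g,\\
 \textup{(III)}&p=2,\ N_f\doteq d_f\doteq4;&f\sim_2 ux^2+2g.
\end{array}
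\]
\end{lemma}

\begin{proof}
The form $\alpha x^2+\beta g$ has discriminant $-\alpha\beta^2\Delta$ and adjoint $-\beta^2\Delta x^2+4\alpha\beta g(z,-y)$. So the right sides imply the left sides. For the converse, write $f=ax^2+by^2+cz^2+ryz+sxz+txy$. The diagonal coefficients of $f^*$ are $4bc-r^2$, $4ac-s^2$ and $4ab-t^2$. Hence $4\mid m_f$ implies $r,s,t\in2\Z_p$.

(I) Here $m_f\doteq16p^k$, and we may assume that $a$ is a unit. The identity
\[
 4af=(2ax+ty+sz)^2+f^*(0,z,-y)
\]
splits $f$ into $ax^2$ and $4p^k$ times an integral binary form. The value of $d_f$ shows that this binary form has unit discriminant.

(II) Here $f^*$ is primitive, so we may assume that $4bc-r^2$ is a unit. The plane $x=0$ then splits off.

(III) Here $m_f\doteq4$, so $M_f/2$ is integral with odd determinant. Splitting off vectors of odd value, we reach either $ux^2+2g$ or a diagonal form with odd coefficients. In the second case, split off $(1,1,1)$ instead. All values on its orthogonal complement are even.
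\end{proof}

\subsection{Lehman's correspondences and Watson's transformation}
To $\delta\parallel16N$ we attach the divisor $\gamma\parallel4N$ given by
\begin{equation}\label{eq:gamma}
 \gamma=\delta\quad(\delta\text{ odd}),\qquad\gamma=\delta/4\quad(\delta\text{ even}).
\end{equation}
Let $\F_\gamma$ be the set of primitive positive definite forms of level $4N$ and discriminant $16N^2/\delta$. By Lemma~\ref{lem:shape}, these are the positive forms of shape (II) at the primes dividing $\gamma$ and of shape (I) at all other primes. When $2\parallel N$, let $\F_{4\delta'}$ be the corresponding set for level $2N$ and discriminant $N^2/\delta'$. It has the same description, except that the shape at $2$ is (III).

For a form $f$ on $\Lambda$ and a positive integer $\gamma$, put
\[
 \Lambda[\gamma]=\{v\in\Lambda:\langle v,\Lambda\rangle\subseteq\gamma\Z\},
 \qquad f[\gamma]=\gamma^{-1}f|_{\Lambda[\gamma]}.
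\]
In the coordinates $(x,w)\in\Z_p\times\Z_p^2$ of shape (I), this sublattice is given by
\begin{equation}\label{eq:sub}
 \gamma\mid2x,\qquad\gamma\mid4p^kw.
\end{equation}
The second condition is automatic when $\gamma\mid4N$.

\begin{lemma}\label{lem:bij}
For each of the sets $\F_\gamma$ above, the map $f\mapsto f[\gamma]$ from $\F_1$ to $\F_\gamma$ is bijective on classes and on genera, and it preserves automorphism groups.
\end{lemma}

\begin{proof}
By~\eqref{eq:sub}, the form $f[\gamma]$ has the required shapes. Conversely, let $h\in\F_\gamma$ be a form on $K$. Enlarge $K$ at the primes dividing $\gamma$, by dividing the first basis vector $e_1$ by $2p^k$ in shape (II) and by $2$ in shape (III). On the enlarged lattice, $\gamma h$ has shape (I) everywhere. This enlargement does not depend on coordinates. In shape (II) it is $K_p^\#$. In shape (III), the vector $e_1$ is determined modulo $2K_2$ by the condition $\langle e_1,v\rangle\equiv2h(v)\pmod4$ for all $v$. The two constructions are inverse to each other, and both commute with local and global isometries.
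\end{proof}

\begin{remark}\label{rem:lehman}
These are the maps used in~\cite{LWZ}; compare the proof of Lemma~6.5 there. Indeed, let $\ell>1$ be the $p$-part of $4N$. On forms of shape (I), Lehman's map $\phi_p$ is defined in a basis where $f\equiv cx^2\pmod\ell$ coefficientwise, with $p\nmid c$. It replaces $x$ by $\ell x/\gcd(\ell,2)$ and divides by $\ell$, which gives $f[\ell]$. For $\ell=8$, Watson's map $\lambda_4$ replaces $x$ by $2x$ and divides by $4$, which gives $f[4]$. Finally, $f[\gamma][\gamma']=f[\gamma\gamma']$ for coprime $\gamma$ and $\gamma'$.
\end{remark}

The case $\gamma=4N$ gives the \emph{reciprocal} form $\psi=f[4N]$ on $L=\Lambda[4N]$. The set $\F_{4N}$ consists of all positive forms of discriminant $N$ with primitive adjoint. The proof above shows that $\Lambda$ is the dual of $L$ with respect to $\psi$. In dual bases, $M_f=4NM_\psi^{-1}=2\adj(M_\psi)$, so $f=\psi^*$.

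\subsection{The genus conductor}
Let $f\in\F_1$. Since $d_f$ is a square, so is the unit $-u\Delta$ in shape (I). Hence, at every prime,
\begin{equation}\label{eq:model}
 f\sim_p-\Delta x^2+4p^kg(y,z).
\end{equation}
In particular, all values of $f$ are $\equiv0,3\pmod4$. If $p\mid N$, the sign of $g$ is $\leg{-a}{p}$ for every value $a$ of $f$ prime to $p$. It is therefore an invariant of the genus.

If $p\nmid N$, we may and do take the sign to be $1$. To see this, write $\psi\sim_pux^2+g$. Since $g$ represents $-u$, there is an isotropic vector that pairs to $1$ with another vector of $L_p$. The two span a plane of discriminant $1$, which splits off. Now pass to the dual lattice.

\begin{definition}[{\cite[Section~2.3]{LWZ}}]\label{def:cond}
The \emph{conductor} of $f\in\F_1$ is the product $N_1$ of the powers $p^{k_p}$ over the primes $p\mid N$ at which the sign is $-1$. The set of these forms is $G_{4N,\,16N^2,\,N_1}$. Its images in $\F_\gamma$ and $\F_{4\delta'}$ are $G_{4N,\,16N^2/\delta,\,N_1}$ and $G_{2N,\,N^2/\delta',\,N_1}$, and they too are said to have conductor $N_1$.
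\end{definition}

\begin{lemma}\label{lem:cond}
Two forms in $\F_1$ lie in the same genus if and only if they have the same conductor. Every conductor is admissible.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:model}. If $\eps_p=1$, then $g$ is isotropic. If $\eps_p=-1$, then $g$ is anisotropic, and its nonzero values over $\Q_p$ are the elements of even valuation. So $f$ is anisotropic at $p$ exactly when $\eps_p^{k_p}=-1$. By Hilbert reciprocity, a definite ternary form is anisotropic at an odd number of primes. This is~\eqref{eq:adm}.
\end{proof}

\section{Binary sections and automorphism groups}\label{sec:binary}

\subsection{Basics}
Let $\psi$ be a positive integral form of discriminant $N$ on $L$. Let $\xi\in L^\#=\operatorname{Hom}(L,\Z)$ be primitive, and put $D=\psi^*(\xi)$. Taking $\xi$ as a dual basis vector shows that the binary lattice $P=\ker\xi$ has discriminant $-D$. Choose $v\in L$ with $\xi(v)=1$, and write $v=w+v_0$ with $w\in P^\#$ and $v_0\perp P$. The vector $v_0$ and the class of $w$ modulo $P$ do not depend on $v$. Comparing discriminants gives $N=D\psi(v_0)$. Since $\psi(v)$ is an integer,
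\begin{equation}\label{eq:glue}
 D\psi(w)\equiv-N\pmod D.
\end{equation}
Conversely, take a positive binary lattice $P$ of discriminant $-D$ and a class $w\in P^\#/P$ satisfying~\eqref{eq:glue}. Adjoin an orthogonal vector $v_0$ of value $N/D$. Then $L=P+\Z(w+v_0)$ is integral of discriminant $N$. Thus the pairs $(L,\xi)$ correspond to the pairs $(P,w)$. The isometries between pairs correspond as well, by restriction to $P$.

\subsection{Representations of one prime}
The Hurwitz class number $H(D)$ counts the proper classes of positive binary forms of discriminant $-D$, with weight $2$ divided by the number of proper automorphisms. In terms of isometry classes and full automorphism groups, $H(D)=4\sum_P|\Aut(P)|^{-1}$.

Let $N_1$ be admissible. By Dirichlet's theorem there is a prime $q$ with
\begin{equation}\label{eq:q}
 q\equiv3\pmod4,\qquad\leg{-q}{p}=\eps_p\quad\text{for all }p\mid N.
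\end{equation}

\begin{prop}\label{prop:prime}
For such a prime,
\[
 \sum_{f\in G_{4N,\,16N^2,\,N_1}}\frac{R_f(q)}{|\Aut(f)|}=\frac{H(q)}2.
\]
In particular, $G_{4N,\,16N^2,\,N_1}$ is not empty.
\end{prop}

\begin{proof}
Quadratic reciprocity gives $\leg pq=\leg{-q}p$ for every prime $p$. Hence $\leg{-N}q=1$ by~\eqref{eq:adm}.

Let $P$ have discriminant $-q$. The form $q\psi$ on $P^\#$ is integral of discriminant $-q$, so it takes a value $a$ prime to $q$ at some primitive vector $w_0$. This vector generates the group $P^\#/P$ of order $q$. Since $-q$ is a square modulo $4a$, every prime factor of $a$ is a square modulo $q$. For $w=jw_0$, condition~\eqref{eq:glue} reads $aj^2\equiv-N\pmod q$. It therefore has exactly two solutions.

For each solution, the adjoint $f$ of the resulting ternary form represents $q$, and its content divides $4N$. So $f$ is primitive and lies in $\F_1$. By~\eqref{eq:q} its conductor is $N_1$. Every representation of $q$ is primitive, so it arises in this way. The orbit--stabilizer formula, applied on both sides, shows that the sum equals
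\[
 \sum_{(L,\xi)}\frac1{|\Aut(L,\xi)|}=\sum_{(P,w)}\frac1{|\Aut(P,w)|}
 =\sum_P\frac2{|\Aut(P)|}=\frac{H(q)}2.\qedhere
\]
\end{proof}

\subsection{Counting rotations}
Let $\mathbf 1_{p\parallel N}$ be $1$ if $p\parallel N$ and $0$ otherwise.

\begin{prop}\label{prop:aut}
Every $f\in\F_1$ satisfies
\[
 |\Aut(f)|=2+2(1+\mathbf 1_{3\parallel N})R_f(3)+2\cdot\mathbf 1_{2\parallel N}R_f(4)
 +\sum_{t\parallel N}R_{f[4t]}(1).
\]
\end{prop}

\begin{proof}
Half of the automorphisms are rotations, and each rotation has order $1$, $2$, $3$, $4$ or $6$. The identity accounts for the first term.

\emph{Order $2$.} The half-turn about $v$ is $z\mapsto\langle z,v\rangle v/f(v)-z$. Suppose that it preserves $\Lambda$, and take $v$ primitive. Then $\langle v,\Lambda\rangle\subseteq f(v)\Z$. If $f(v)$ is odd, replace $v$ by $2v$. By~\eqref{eq:model} the bilinear form takes only even values, so in either case
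\begin{equation}\label{eq:root}
 f(v)=4t,\qquad v\in\Lambda[4t]
\end{equation}
for an integer $t$. Let $p\mid t$. By~\eqref{eq:sub} we can write $v=(2tx,w)$ with $t\mid p^kw$, and then
\begin{equation}\label{eq:root2}
 t(1+\Delta tx^2)=p^kg(w).
\end{equation}
Since $v$ is primitive at $p$, so is $w$, and hence $t\mid p^k$. Also $p^k\mid t$ by~\eqref{eq:root2}. Thus $t\parallel N$.

Conversely, every solution of~\eqref{eq:root} with $t\parallel N$ gives a half-turn of $\Lambda$. At a prime $p\mid t$, equation~\eqref{eq:root2} shows that $g(w)$ is a unit, so $v$ is primitive at $p$. Any other solution $(t',v')$ on the same axis therefore has $p\mid t'$. By symmetry $t$ and $t'$ have the same prime factors, so $t'=t$ and $v'=\pm v$. The number of half-turns is thus $\frac12\sum_{t\parallel N}R_{f[4t]}(1)$.

\emph{Orders $3$, $4$, $6$.} We use the reciprocal lattice $L$. Let $\pm\xi\in\Lambda$ be the primitive vectors on the axis of such a rotation, and let $(P,w)$ correspond to $(L,\xi)$. Then $P$ is a module of rank one over the principal ideal domain $\Z[\zeta]$, where $\zeta$ is a root of unity of the same order. So we can identify $P$ with $\Z[\zeta]$, the rotation with $\zeta$, and $\psi$ with $c\,|\cdot|^2$ for an integer $c$. The rotation preserves $L$ exactly when $(1-\zeta)w\in P$. Since $1-\zeta$ divides the different of $\Z[\zeta]$, the pairing of $w$ with $P$ takes values in $c\Z$. Two rows of $M_\psi$ are then divisible by $c$, and hence so is $\psi^*=f$. Thus $c=1$. This means that $f(\xi)=3$ for orders $3$ and $6$, and $f(\xi)=4$ for order $4$.

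Conversely, a vector $\xi$ with $f(\xi)=3$ or $4$ is primitive, because $f$ does not represent $1$. Then $P$ is the ring of Eisenstein or Gaussian integers with its norm form.
\begin{itemize}
\item If $f(\xi)=3$, the classes $w=0,\pm1/\sqrt{-3}$ have $3\psi(w)=0,1,1$. The rotations of order $3$ fix all of them, and those of order $6$ fix only $0$. By~\eqref{eq:glue}, we have $w=0$ exactly when $3\mid N$.
\item If $f(\xi)=4$, the classes $w=0,\frac12,\frac i2,\frac{1+i}2$ have $4\psi(w)=0,1,1,2$. By~\eqref{eq:glue}, the rotations of order $4$ fix $w$ exactly when $2\mid N$.
\end{itemize}
By~\eqref{eq:model}, $R_f(3)=0$ if $9\mid N$, and $R_f(4)=0$ if $4\mid N$. Each axis has two vectors $\pm\xi$ and two rotations of each order that occurs. So the numbers of rotations of order $3$, $6$ and $4$ are $R_f(3)$, $\mathbf 1_{3\parallel N}R_f(3)$ and $\mathbf 1_{2\parallel N}R_f(4)$.
\end{proof}

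\section{The generalized Hurwitz class numbers as Euler products}\label{sec:H}

In this section $N_1$ and $N_2$ are any coprime positive integers. We first recall \cite[Definitions~5.1 and~5.2]{LWZ}, using the sign $\eps$ to merge the cases $p\mid N_1$ and $p\mid N_2$. For a negative discriminant $-D=-D_0F^2$ with $-D_0$ fundamental, and a prime $p$, put
\[
 a=v_p(F),\qquad\chi=\chi_p(D),\qquad X=p^a(p-\chi),\qquad Y=1-\chi.
\]

\begin{definition}\label{def:H}
For $k\geq0$ and $\eps=\pm1$, let
\[
 A_k^\eps=\begin{cases}
 p^{2a}(\chi^2+\eps\chi),&k>2a+1,\\[3pt]
 \dfrac{(1+\eps)p^{(k-1)/2}X-(1+\eps p)p^{k-1}Y}{p-1},&k\leq2a+1,\ k\text{ odd},\\[8pt]
 \dfrac{p+\eps}{p-1}\bigl(p^{k/2-1}X-p^{k-1}Y\bigr),&k\leq2a,\ k\text{ even}.
 \end{cases}
\]
With $\mathfrak f=\prod_{p\mid N}p^{v_p(F)}$, set
\[
 H^{(N_1,N_2)}(D)=H(D/\mathfrak f^2)\prod_{p\mid N}A_{k_p}^{\eps_p},\qquad
 H^{(N_1,N_2)}(0)=-\frac1{12}\prod_{p\mid N}\eps_p^{k_p}p^{k_p-1}(p+\eps_p).
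\]
The value at $D\equiv1,2\pmod4$ is $0$.
\end{definition}

\begin{definition}\label{def:Hdelta}
Put $H^{(N_1,N_2;\,1)}=H^{(N_1,N_2)}$. Let $\delta\parallel16N$, $p\mid N$ and $p\nmid\delta$. Write $k=k_p$ and $\eps=\eps_p$. Let $\ell$ be the $p$-part of $4N$, and let $\delta^*$ be $\delta$ times the $p$-part of $16N$. Let $(M_1,M_2)$ be the pair $(N_1,N_2)$ with the factor $p^k$ removed, and put
\[
 H_0=H^{(M_1,M_2;\,\delta)},\qquad H_-=H^{(pM_1,M_2;\,\delta)},\qquad H_+=H^{(M_1,pM_2;\,\delta)}.
\]
With $\nu=v_p(n)$, $v_p(0)=\infty$ and $n'=\ell n/p^{2k}$, define $H^{(N_1,N_2;\,\delta^*)}(n)$ to be
\[
 \begin{cases}
 p^{-1}(1+\eps+\dots+\eps^\nu)\bigl((p+1)H_0(\ell n)-H_+(\ell n)\bigr),&\nu<k,\\
 p^{k-1}(p-1)H_0(n'),&\nu\geq k,\ \eps=-1,\ k\text{ even},\\
 p^{k-1}H_-(n'),&\nu\geq k,\ \eps=-1,\ k\text{ odd},\\
 p^{k-1}\bigl((k+1)(p+1)H_0(n')-kH_+(n')\bigr),&\nu\geq k,\ \eps=1.
 \end{cases}
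\]
If $N\delta$ is odd, put $H^{(N_1,N_2;\,16\delta)}(n)=H^{(N_1,N_2;\,\delta)}(4n)$.
\end{definition}

Both definitions come from one series. Let $\Delta$ be the discriminant of a form $g$ of sign $\eps$. For $D>0$ and $\gamma\mid4p^k$ in $\Z_p$, put
\begin{equation}\label{eq:S}
 S_k^\eps(D;\gamma)=\sum_{j\geq0}\Bigl(\frac\eps p\Bigr)^{j}
 \#\bigl\{x\in\Z_p/2p^{k+j}\Z_p:\ \gamma\mid2x,\ \ 4p^{k+j}\mid\Delta x^2+D\bigr\}.
\end{equation}
The counts are bounded, so the series converges. It does not change when $D$ or $\Delta$ is multiplied by the square of a unit. We omit $\gamma$ when it is a unit.

\begin{lemma}\label{lem:S}
If $-D$ is a discriminant, then $S_k^\eps(D)=pA_k^\eps/X$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Write $-D/\Delta=p^{2a}(b^2-4c)$ with $b,c\in\Z_p$. The substitution $x=2T+p^ab$ gives $S_k^\eps(D)=\sum_j\eps^jp^{-j}s_{k+j}$, where $s_i=s_i(D)$ is the number of roots of $T^2+p^abT+p^{2a}c$ modulo $p^i$. For $i\leq2a$, the roots are the multiples of $p^{\lceil i/2\rceil}$. For $i>2a$, they are the elements $p^aT'$ with $T'^2+bT'+c\equiv0\pmod{p^{i-2a}}$. This last polynomial has $1+\eps\chi$ roots modulo $p$. They lift uniquely if $\chi\neq0$. If $\chi=0$, the root does not lift modulo $p^2$, because $-D_0$ is fundamental. Hence
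\[
 s_i=\begin{cases}p^{\lfloor i/2\rfloor},&i\leq2a,\\
 p^a(1+\eps\chi),&i=2a+1,\\ p^a(\chi^2+\eps\chi),&i>2a+1.\end{cases}
\]
For $k>2a$ the series is geometric with ratio $\chi/p$, so $XS_k^\eps/p=p^as_k=A_k^\eps$. For $k\leq2a$ we have
\[
 S_k^\eps=p^{\lfloor k/2\rfloor}+\frac\eps pS_{k+1}^\eps,\qquad
 A_k^\eps=p^{\lfloor k/2\rfloor-1}X+\frac\eps pA_{k+1}^\eps.
\]
The second identity follows by comparing the coefficients of $X$ and $Y$ in Definition~\ref{def:H}. Descending induction on $k$ completes the proof.
\end{proof}

Put $E=E_p(D)=p(X-Y)/((p-1)X)$. The case $k=0$ of the lemma and the value $s_0=1$ give
\begin{equation}\label{eq:S0}
 S_0^\eps=\Bigl(1+\frac\eps p\Bigr)E=1+\frac\eps pS_1^\eps.
\end{equation}
Dirichlet's class number formula, together with the classical formula for $H(D_0F^2)/H(D_0)$ (see~\cite{Coh75}), reads
\begin{equation}\label{eq:dir}
 H(D)=\frac{\sqrt{D_0}}\pi\prod_p\frac1{1-\chi/p}\cdot\frac{X-Y}{p-1}
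 =\frac{\sqrt D}\pi\prod_pE_p(D).
\end{equation}
All infinite products are taken in increasing order of $p$.

\begin{prop}\label{prop:euler}
Let $\delta\parallel16N$, let $\gamma$ be as in~\eqref{eq:gamma}, and let $D=\gamma n>0$. Then
\begin{equation}\label{eq:euler}
 H^{(N_1,N_2;\,\delta)}(n)=\frac{\sqrt D}\pi\prod_{p\mid N}S_{k_p}^{\eps_p}(D;\gamma)
 \prod_{p\nmid N}\frac{S_0^{+}(D;\gamma)}{1+1/p}.
\end{equation}
Moreover, $H^{(N_1,N_2;\,\delta)}(0)=H^{(N_1,N_2)}(0)$.
\end{prop}

\begin{proof}
We use induction on the number of primes dividing $\delta$, for all pairs $(N_1,N_2)$ at once. If $D\equiv1,2\pmod4$, the factor at $2$ vanishes. So does the left side, since $\delta$ is then odd and the recursion preserves $D$ modulo $4$. Assume therefore that $-D$ is a discriminant. For $\delta=1$, apply~\eqref{eq:dir} to $D/\mathfrak f^2$ and use Lemma~\ref{lem:S}. The last rule of Definition~\ref{def:Hdelta} leaves the right side unchanged, because $4\mid D$ already forces $x$ to be even in~\eqref{eq:S}.

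Now pass from $\delta$ to $\delta^*$, so that $\gamma$ becomes $\gamma\ell$ and $D=\gamma\ell n$. In the factor $\Sigma=S_k^\eps(D;\gamma\ell)$ at $p$, put $x=2p^kx'$. We must count the $x'$ modulo $p^j$ with
\[
 p^k\Delta x'^2\equiv-D/(4p^k)\pmod{p^j},
\]
where the right side has valuation $\nu$. The count is $p^j$ if $j\leq\min(\nu,k)$. It is $0$ if $\nu<\min(j,k)$. It is $p^ks_{j-k}(D')$ if $k\leq\min(j,\nu)$, where $-D'=-D/p^{2k}$ is again a discriminant. Hence
\begin{equation}\label{eq:Sigma}
 \Sigma=\begin{cases}1+\eps+\dots+\eps^\nu,&\nu<k,\\
 1+\eps+\dots+\eps^{k-1}+\eps^kS_0^\eps(D'),&\nu\geq k.\end{cases}
\end{equation}

By induction, the values of $H_0$ and $H_\pm$ in Definition~\ref{def:Hdelta} are products of the form~\eqref{eq:euler}, taken at $D$ if $\nu<k$ and at $D'$ otherwise. Their factors at $p$ are $E$ and $S_1^\pm$. Their other factors are the required ones, since $p^{2k}$ is a unit square at every other prime. By~\eqref{eq:S0} we have $(p+1)E-S_1^+=p$, which settles the case $\nu<k$. If $\nu\geq k$, then \eqref{eq:S0} and~\eqref{eq:Sigma} show that $p\Sigma$ equals
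\[
 (p-1)E,\qquad S_1^-,\qquad(k+1)(p+1)E-kS_1^+
\]
in the three respective cases. As $\sqrt D=p^k\sqrt{D'}$, this proves~\eqref{eq:euler}.

At $n=0$, induction gives $H_\pm(0)=(1\pm p)H_0(0)$. Each of the three cases then yields $\eps^kp^{k-1}(p+\eps)H_0(0)=H^{(N_1,N_2)}(0)$.
\end{proof}

\begin{lemma}\label{lem:Phi}
For every $t\parallel N$ we have $H^{(N_1,N_2;\,\delta_t)}(n_t)=H^{(N_1,N_2)}(4t)\,\Phi(t)$.
\end{lemma}

\begin{proof}
Both class numbers are given by~\eqref{eq:euler} with $D=4t$, and their factors differ only at the primes $p\mid t$. There the factor on the left is $1$ by~\eqref{eq:Sigma}, and the factor on the right is $pA_k^\eps/X$. So we need $A_k^\eps=p^aB_pC_p(t)$. If $k$ is odd, then $k=2a+1$ and $\chi=0$, so $A_k^\eps=p^{2a}$. If $k$ is even, $p=2$ and $\chi\neq0$, then $k=2a-2$, so $A_k^\eps=(2+\eps)2^{2a-3}(3-\chi)$. In the remaining cases $k=2a$, so $A_k^\eps=(p+\eps)p^{2a-1}$. Each value is the required one.
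\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:genera}}
By Lemma~\ref{lem:cond} and Proposition~\ref{prop:prime}, the genera in $\F_1$ correspond to the choices of signs satisfying~\eqref{eq:adm}. Some $k_p$ is odd, so there are $2^{e(N)-1}$ such choices. Lemma~\ref{lem:bij} carries the result to the other sets $\F_\gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:rep}}
Siegel's formula~\cite{Sie35} is the following statement. Let $h$ be a positive integral ternary form, primitive or not, with genus $G$. Put $M=\sum_{f\in G}|\Aut(f)|^{-1}$. Then, for $D>0$,
\begin{equation}\label{eq:siegel}
 \sum_{f\in G}\frac{R_f(D)}{|\Aut(f)|}=4\pi M\sqrt{\frac D{d_h}}\,
 \prod_p\lim_{r\to\infty}p^r\vol\{v\in\Z_p^3:h(v)\equiv D\bmod p^r\}.
\end{equation}
Here the Haar measure gives $\Z_p$ volume $1$. We need only one density computation.

\begin{lemma}\label{lem:density}
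Let $D>0$ and $\gamma\mid4p^k$ in $\Z_p$. Put
\[
 \beta_p=\lim_{r\to\infty}p^r\vol\{(x,w)\in\Z_p\times\Z_p^2:\ \gamma\mid2x,\
 -\Delta x^2+4p^kg(w)\equiv D\bmod p^r\}.
\]
Then $\beta_p=|2|_p^{-1}(1-\eps/p)\,S_k^\eps(D;\gamma)$.
\end{lemma}

\begin{proof}
For measurable $U\subseteq\Q_p$ we claim that
\begin{equation}\label{eq:push}
 \vol\{w\in\Z_p^2:g(w)\in U\}=\Bigl(1-\frac\eps p\Bigr)\sum_{j\geq0}\eps^j\vol(U\cap p^j\Z_p).
\end{equation}
Both sides are invariant under $\Z_p^\times$ and are concentrated on $\Z_p\setminus\{0\}$. It is therefore enough to take $U=p^i\Z_p^\times$. The ring $\mathcal R$ has $1+\eps+\dots+\eps^i$ ideals of index $p^i$. The generators of each form a set of volume $p^{-i}\vol(\mathcal R^\times)=p^{-i}(1-1/p)(1-\eps/p)$. This proves~\eqref{eq:push}.

Let $V_j$ be the volume of the set of $x\in\Z_p$ with $\gamma\mid2x$ and $4p^{k+j}\mid\Delta x^2+D$. Apply~\eqref{eq:push} to $U=(\Delta x^2+D)/(4p^k)+p^r\Z_p$ and integrate over $x$. The solutions of the ternary congruence modulo $4p^{k+r}$ then have volume
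\[
 \Bigl(1-\frac\eps p\Bigr)\Bigl(p^{-r}\sum_{j\leq r}\eps^jV_j+V_r\sum_{j>r}\eps^jp^{-j}\Bigr).
\]
Divide by $|4p^{k+r}|_p$ and let $r\to\infty$. Since $V_j$ is $|2p^{k+j}|_p$ times the count in~\eqref{eq:S}, the second term tends to $0$ and the first has the stated limit.
\end{proof}

Let $f\in G_{4N,\,16N^2,\,N_1}$ be a form on $\Lambda$, let $\gamma$ correspond to $\delta$, and let $W_\delta(n)$ be the first sum in Theorem~\ref{thm:rep}. By Lemma~\ref{lem:bij}, the mass $M=W_\delta(0)$ does not depend on $\delta$. Apply~\eqref{eq:siegel} to $h=f|_{\Lambda[\gamma]}$ and $D=\gamma n>0$. If $I=[\Lambda:\Lambda[\gamma]]$, then $\sqrt{d_h}=4NI$. By~\eqref{eq:sub} and~\eqref{eq:model}, the density at $p$ is $|I|_p^{-1}\beta_p$. So $I$ cancels, and
\[
 W_\delta(n)=\frac{2\pi M\sqrt D}N\prod_p\Bigl(1-\frac{\eps_p}p\Bigr)S_{k_p}^{\eps_p}(D;\gamma)
 =\frac{12M}N\cdot\frac{\sqrt D}\pi\prod_p\frac{S_{k_p}^{\eps_p}(D;\gamma)}{1+\eps_p/p}.
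\]
The second equality uses $\prod_p(1-p^{-2})=6/\pi^2$. By~\eqref{eq:adm} we have $H^{(N_1,N_2)}(0)=\frac N{12}\prod_{p\mid N}(1+\eps_p/p)$. Proposition~\ref{prop:euler} therefore gives
\[
 W_\delta(n)=\frac M{H^{(N_1,N_2)}(0)}\,H^{(N_1,N_2;\,\delta)}(n)\qquad\text{for all }n\geq0.
\]

To find the constant, take $\delta=1$ and a prime $n=q$ satisfying~\eqref{eq:q}. At each $p\mid N$ we have $a=0$ and $\chi=\eps_p$, so $H^{(N_1,N_2)}(q)=2^{e(N)}H(q)$. By Proposition~\ref{prop:prime}, $W_1(q)=H(q)/2$. The constant is thus $2^{-e(N)-1}$, which proves the first formula.

If $f(v)$ is even, then $x$ is even in~\eqref{eq:model} at $p=2$, so $v\in\Lambda[4]$. Hence
\begin{equation}\label{eq:watson}
 R_{f[4t]}(n)=R_{f[t]}(4n)\qquad\text{for odd }t\parallel N.
\end{equation}
Taking $t=\delta'$ and using Lemma~\ref{lem:bij} gives the second formula.\qed

\subsection{Proof of Theorem~\ref{thm:class}}
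By Lemma~\ref{lem:bij} we may take $G=G_{4N,\,16N^2,\,N_1}$. Divide the identity of Proposition~\ref{prop:aut} by $|\Aut(f)|$ and sum over $G$. Evaluate each term by Theorem~\ref{thm:rep}, using~\eqref{eq:watson} when $t$ is odd. With $\mathcal H=H^{(N_1,N_2)}$, the result is
\begin{equation}\label{eq:class}
 2^{e(N)+1}|G|=2\mathcal H(0)+2(1+\mathbf 1_{3\parallel N})\mathcal H(3)
 +2\cdot\mathbf 1_{2\parallel N}\mathcal H(4)+\sum_{t\parallel N}H^{(N_1,N_2;\,\delta_t)}(n_t).
\end{equation}
Apart from $(4,\pm4)$, the pairs with $t\mid r$ and $0<r^2\leq4t$ are $(1,\pm2)$, $(1,\pm1)$, $(3,\pm3)$ and $(2,\pm2)$. For these, $4t-r^2$ is $0$, $3$, $3$ and $4$. Also $\Phi(t)=1$ for $t\leq3$. So in both formulas of the theorem, the terms with $r\neq0$ give the first three terms of~\eqref{eq:class}. By Lemma~\ref{lem:Phi}, the remaining terms give the last sum.\qed

\section{An example}\label{sec:ex}

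Take $N=N_1=12$, and consider
\[
 \psi=4x^2+y^2+yz+z^2,\qquad f=\psi^*=3x^2+16(y^2-yz+z^2).
\]
Then $|\Aut(f)|=24$. The prime $q=19$ satisfies~\eqref{eq:q}, and $R_f(19)/24=12/24=H(19)/2$. For $t=1,3,4,12$ we have $R_{f[4t]}(1)=0,2,6,6$, and $R_f(3)=2$. So Proposition~\ref{prop:aut} reads $24=2+8+14$.

At $D=0,3,4,12,16,48$, the values of $H^{(12,1)}(D)$ are $\frac13,\frac23,0,\frac23,2,\frac83$. Also $\Phi(4)=1$ and $\Phi(12)=\frac34$. The last factor reflects that only six of the eight vectors with $f(v)=48$ lie in $\Lambda[48]$. Formula~\eqref{eq:class} gives
\[
 8\,|G_{48,\,2304,\,12}|=\tfrac23+\tfrac83+\bigl(0+\tfrac23+2+2\bigr)=8.
\]
Thus the genus has one class, in agreement with \cite[Appendix~A]{LWZ}.

\end{document}
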